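\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Thermoacoustic tomography with memory:\\[.2em] optimal times without a convex foliation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

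\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We consider thermoacoustic tomography in a medium with variable sound speed, damping and memory. If the memory kernel is analytic in time in a small sector at $t=0$, we prove uniqueness in the optimal time for every smooth sound speed, with no convexity or foliation hypothesis. This covers the damped wave equation, relaxation kernels and fractional damping of variable order less than one. For non-trapping domains we obtain stability and a Neumann series in the optimal time, with no sign or size restriction on the attenuation. Analyticity cannot be dropped. We construct a non-trapping planar domain with holes and a smooth kernel, of every Gevrey class in time, for which a nonzero source is invisible at all times.
\end{abstract}

\noindent{\it Key words:} Multiwave imaging; wave equation; memory; fractional attenuation; unique continuation; time reversal

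\section{Introduction}

Biological tissue absorbs ultrasound at a rate that depends on frequency and on position. In the time domain this produces a convolution term in the wave equation, and the pressure generated by a thermoacoustic source $f$ is modeled by
\begin{equation}\label{model}
Pp=\delta'(t)f(x),\quad p|_{t<0}=0,\qquad P:=\partial_t^2-c^2\Delta+a\partial_t+\kappa*\partial_t,
\end{equation}
where $(\kappa*v)(t,x)=\int_0^t\kappa(t-s,x)v(s,x)ds$. Two choices of kernel are of particular interest:
\begin{equation}\label{kernels}
\kappa(t,x)=b(x)+\int_0^t\Phi(s,x)ds\qquad\text{and}\qquad \kappa(t,x)=\frac{b(x)\,t^{-\alpha(x)}}{\Gamma(1-\alpha(x))}.
\end{equation}
The first gives the operator $\partial_t^2-c^2\Delta+a\partial_t+b+\Phi*$ of Acosta and Palacios \cite{AP18}. The second gives the fractional damping $b(x)\partial_t^{\alpha(x)}$.

Let $\Omega\subset\RR^n$ be bounded and open with smooth boundary. We assume throughout that the coefficients are real, that $c>0$ and $a$ are smooth, that $\kappa\in L^1((0,T);L^\infty(\RR^n))$, and that $c-1=a=\kappa=0$ outside $\bar\Omega$. It is convenient to work with the time primitive $u$ of $p$, which solves
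\begin{equation}\label{IVP}
Pu=0\ \text{ in }(0,T)\times\RR^n,\qquad u|_{t=0}=0,\qquad \partial_tu|_{t=0}=f.
\end{equation}
The inverse problem is to recover $f\in L^2(\Omega)$ from $\Lambda f:=u|_\Sigma$, where $\Sigma=(0,T)\times\partial\Omega$. Knowing $\Lambda f$ is the same as knowing the pressure on $\Sigma$. Two times are attached to the metric $g=c^{-2}dx^2$:
\[
T_0(\Omega)=\sup_{x\in\Omega}\dist(x,\partial\Omega),\qquad T_1(\Omega)=\sup\{\text{length of }\gamma:\ \gamma\subset\bar\Omega\text{ a geodesic segment}\}.
\]
They satisfy $T_1\ge 2T_0$, and $\Omega$ is called non-trapping if $T_1<\infty$.

Without attenuation, Stefanov and Uhlmann \cite{SU09,SU11} showed that $T_0$ is the threshold for uniqueness, and that $T_1/2$ is the threshold for stability and for a Neumann series. Their uniqueness proof reflects the wave to negative times and applies Tataru's theorem \cite{Tataru}. Damping destroys this symmetry. For the damped equation, Homan \cite{Homan} proved uniqueness for $T>2T_0$, and Palacios \cite{Pal16} found a Neumann series for large damping. Haltmeier and Nguyen \cite{HN} derived stability from injectivity and the visibility of singularities. Palacios \cite{Pal22} then proved injectivity under visibility, and left open whether the time $T_0$ suffices in general.

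The known results with space-dependent memory rely on convexity. In \cite{AP18}, which builds on the unique continuation theorem of Bukhgeim, Dyatlov and Uhlmann \cite{BDU}, uniqueness, stability and a Neumann series are obtained when the domain is foliated by strictly convex level sets of $\dist(\cdot,\partial\Omega)$ or by strictly convex spheres. The last two results also require $\Omega$ strictly convex, and $T>T_1$ when $a\neq0$. Fractional damping is treated in \cite{HKSY} for constant speed. It is treated in \cite{AP25} for constant order under a foliation condition, with a Neumann series for small attenuation. Convex foliations are a real restriction, since even simple manifolds may fail to have one \cite{Amar,Lam}.

The present article removes the foliation for kernels that are analytic in time near $t=0$. We prove uniqueness for $T\ge T_0$ with an arbitrary sound speed (Theorem \ref{thm:uniq}). To our knowledge this is new even for $\kappa=0$, $a\neq0$. We then prove stability and a Neumann series for $T>T_1/2$, with no convexity of $\Omega$ and no sign or size condition on $a$ and $\kappa$ (Theorems \ref{thm:stab} and \ref{thm:rec}). These two theorems use analyticity only through the injectivity of $\Lambda$, so they also halve the time $T_1$ in the setting of \cite{AP18}.

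One would like the same conclusions for every smooth kernel and every non-trapping domain. This is false (Theorem \ref{thm:counter}), even for kernels that belong to every Gevrey class in time. The domain in our example has holes. We do not know whether uniqueness can fail for a smooth kernel when $\Omega$ is both non-trapping and strictly convex.

Several of our tools are borrowed. Gaussian regularization in time comes from \cite{Robbiano,Tataru,RZ,Hormander}, and the control of memory terms by weights that decrease in time comes from \cite{BDU}. Reflection at $t=0$ inside a Carleman estimate belongs to the Bukhgeim--Klibanov method \cite{BK}; see also \cite{SU13}. The compactness argument is that of \cite{BLR}, and the dissipative time reversal is that of \cite{Pal16,AP18}. The counterexample follows the scheme of Pli\'s \cite{Plis} and Alinhac--Baouendi \cite{AB}. The closest construction is that of Liao, L\"u and Zhang \cite{LLZ}, who obtain an invisible wave for a real time-dependent potential under the geometric control condition. They also intercept rays by a triangular lattice and expel them from a thin collar. In our example the equation must in addition be invariant under time translations, and $u(0)$ must vanish.

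Section 2 contains the hypothesis on the kernel and two basic estimates. Sections 3, 4 and 5 treat uniqueness, stability and reconstruction. The counterexample is built in Section 6.

\section{Preliminaries}

\subsection{Direct problem and analytic kernels}

We write $\cA=-c^2\Delta$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(c^{-2}dx)$, or of $L^2(c^{-2}dxdt)$ for functions of $(t,x)$. Gradients, Hessians and distances refer to $g$. Then $\cA$ is symmetric and $\langle\cA w,w\rangle=\|\nabla w\|^2$.

A solution in $(0,T)\times U$ is a distributional solution in $C([0,T];H^1(U))\cap C^1([0,T];L^2(U))$. We may take it to be real. Problem \eqref{IVP} is well posed and has finite propagation speed (see the Appendix).

\begin{condition}\label{cond}
There are $t_0,\theta_0>0$ and $\alpha_0<1$ such that $t\mapsto\kappa(t,\cdot)$ extends holomorphically, with values in $L^\infty$, to the sector $\{0<|t|<t_0,\ |\arg t|<\theta_0\}$, and $\|\kappa(t,\cdot)\|_\infty\le C|t|^{-\alpha_0}$ there.
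\end{condition}

\begin{remark}
Nothing beyond integrability is required for $t>t_0$. The first kernel in \eqref{kernels} satisfies Condition \ref{cond} if $\Phi$ is analytic in $t$ near $0$, uniformly in $x$. An example is $\Phi=\sum_{j\le m}q_j(x)e^{-\alpha_j(x)t}$ with bounded $q_j,\alpha_j$. The second kernel satisfies it if $b$ is bounded and $0\le\alpha(x)\le\alpha_0<1$.
\end{remark}

\subsection{Two estimates}

For a real function $\varphi(x)$, the operator $X=[\varphi,\cA]=2\nabla\varphi\cdot\nabla+c^2\Delta\varphi$ is antisymmetric, and
\begin{equation}\label{conj}
e^{\nu\varphi}\cA e^{-\nu\varphi}=\cA+\nu X-\nu^2|\nabla\varphi|^2,\qquad\nu\in\CC.
\end{equation}
Let $\rho$ be smooth near $x_0$, with $\rho(x_0)=0$ and $|\nabla\rho|=1$. Given $\mu,\tau>0$, a real $\beta\in C^\infty([-1,1])$ and $\vartheta\in\CC$ with $|\vartheta|=1$, we set
\begin{equation}\label{weight}
\varphi=-\rho+\mu\rho^2-|x-x_0|^2,\qquad B=e^{\tau\varphi}\cA e^{-\tau\varphi},\qquad P_\tau=\vartheta(\partial_t+\tau\beta'(t))^2+B.
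\end{equation}
Thus $P_\tau$ is the conjugate of $\vartheta\partial_t^2+\cA$ by $e^{\tau(\varphi-\beta)}$. We put $\|v\|_{1,\tau}^2=\|\partial_tv\|^2+\|\nabla v\|^2+\tau^2\|v\|^2$.

\begin{lemma}\label{lem:carleman}
There are $C$ and $\mu_0$ with the following property. For $\mu\ge\mu_0$ there is a ball $U_\mu$ centered at $x_0$ such that $\varphi\le-\rho/2-|x-x_0|^2$ in $U_\mu\cap\{\rho\ge0\}$ and, for $\tau$ large,
\begin{align}
\mu\tau^3\|v\|^2&\le C\big(\|P_\tau v\|^2+\tau\|\partial_tv\|^2\big)&&\text{if }\vartheta=1,\label{carl1}\\
\tau\|v\|_{1,\tau}^2&\le C\|P_\tau v\|^2&&\text{if }\vartheta\ne1,\label{carl2}
\end{align}
whenever $v\in H^1$ has compact support in $(-1,1)\times U_\mu$ and $P_\tau v\in L^2$. The numbers $C,\mu_0$ depend only on $\beta$, $\vartheta$ and $C^2$ bounds for $c,1/c,\rho$. The radius of $U_\mu$ depends only on these and on $\mu$.
\end{lemma}

\begin{proof}
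By Friedrichs' lemma we may take $v$ smooth. Below, $C$ is independent of $\mu$. On a ball whose radius is a small multiple of $1/\mu$ we have the stated bound for $\varphi$, and
\[
|\nabla\varphi|\le2,\qquad \Hess\varphi\ge-Cg,\qquad \Hess\varphi(\nabla\varphi,\nabla\varphi)\ge\mu .
\]
By \eqref{conj}, $[B^*,B]=2\tau[\cA-\tau^2|\nabla\varphi|^2,X]$. Hence
\[
\langle[B^*,B]v,v\rangle=8\tau\int\big(\Hess\varphi(\nabla v,\nabla\bar v)+\tau^2\Hess\varphi(\nabla\varphi,\nabla\varphi)|v|^2\big)c^{-2}dxdt+O_\mu\big(\tau\|v\|(\|\nabla v\|+\|v\|)\big).
\]
The operator $Q=P_\tau-B$ commutes with $B$ and $B^*$, and $|\langle[Q^*,Q]v,v\rangle|\le C\tau\|v\|_{1,\tau}^2$. So for large $\tau$,
\begin{equation}\label{comm}
\|P_\tau v\|^2\ge\langle[P_\tau^*,P_\tau]v,v\rangle\ge8\mu\tau^3\|v\|^2-C\tau\|v\|_{1,\tau}^2 .
\end{equation}
On the other hand,
\[
\big|\|\nabla v\|^2-\vartheta\|\partial_tv\|^2\big|\le\|P_\tau v\|\|v\|+C\tau\|v\|\|v\|_{1,\tau}.
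\]
If $\vartheta=1$ this gives $\|v\|^2_{1,\tau}\le C(\|\partial_tv\|^2+\tau^2\|v\|^2+\tau^{-2}\|P_\tau v\|^2)$. If $\vartheta\neq1$ it gives the same bound without the term $\|\partial_tv\|^2$. We insert these bounds in \eqref{comm} and take $\mu_0$ large.
\end{proof}

The second estimate takes place in the plane of the Laplace variable $\lambda=\sigma+i\omega$. It plays the role of a Carleman estimate with a weight that is convex in time. Its advantage is that the memory term acts by multiplication.

\begin{lemma}\label{lem:holo}
Let $\cD\subset\{|\lambda|\ge\tau/2\}$ be open, and let $L(\lambda)$ be a polynomial in $\lambda$ whose coefficients are differential operators of order at most two. Let $\mathcal H$ be the space of $H^2$ functions supported in a fixed compact set. Suppose that for $\lambda\in\cD$ and $w\in\mathcal H$,
\begin{equation}\label{hyp}
|\lambda|\|w\|^2\le C_0|\langle L'(\lambda)w,w\rangle|,\qquad \|L(\lambda)^*w\|\le C_0\big(\|L(\lambda)w\|+\tau^{1/2}|\lambda|\|w\|\big).
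\end{equation}
Then there is $N=N(C_0)\geq 1$ such that the following holds for $\tau\ge16N^2$. Let $R=N\tau^{1/2}$, let $\Psi\in C^{1,1}(\CC)$ be real with Hessian bounded by $2R^{-2}$, and set
\[
\tn{W}^2=\frac1R\int_\cD\|W(\lambda)\|^2e^{-2\Psi(\lambda)}d\sigma d\omega .
\]
Let $\tn{W}_\partial^2$ be the same integral over the points within distance $R$ of $\partial\cD$. If $W:\cD\to\mathcal H$ is holomorphic and $\tn{\lambda W}<\infty$, then
\begin{equation}\label{key}
\tn{\lambda W}^2\le\tau^{-1}\tn{LW}^2+2\tn{\lambda W}_\partial^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=LW$. Consider a disc in $\cD$ of center $\lambda_0$ and radius $R$. On it $|\lambda|$ is comparable to $|\lambda_0|$. Let $m_W^2$ and $m_G^2$ be the means of $\|\lambda W\|^2e^{-2\Psi}$ and $\|G\|^2e^{-2\Psi}$ over the disc.

There is an affine holomorphic function $l$ with $|\Re l-\Psi|\le1$ on the disc. Replace $W$ and $G$ by $e^{-l}W$ and $e^{-l}G$, which preserves the relation $G=LW$. Cauchy's estimates give, at $\lambda_0$,
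\[
|\lambda_0|\big(\|W\|+R\|W'\|\big)\le Cm_W,\qquad\|G\|+R\|G'\|\le Cm_G .
\]
Differentiating $G=LW$ yields $\langle L'W,W\rangle=\langle G',W\rangle-\langle W',L^*W\rangle$. By \eqref{hyp}, at $\lambda_0$,
\[
|\lambda_0|^2\|W\|^2\le C|\lambda_0|\Big(\|G'\|\|W\|+\|W'\|\|G\|+\tau^{1/2}|\lambda_0|\|W'\|\|W\|\Big)\le\frac CN\big(m_W^2+\tau^{-1}m_G^2\big).
\]
We return to the original $W$ and integrate over $\lambda_0$. This gives
\[
\tn{\lambda W}^2-\tn{\lambda W}_\partial^2\le CN^{-1}\big(\tn{\lambda W}^2+\tau^{-1}\tn G^2\big),
\]
and we take $N\ge2C$.
\end{proof}

We will apply the lemma to two families:
\begin{itemize}
\item[(I)] $L=\lambda^2+B$, on any $\cD\subset\{|\lambda|\ge\tau/2\}$;
\item[(II)] $L=e^{\lambda\varphi}(\lambda^2+\cA)e^{-\lambda\varphi}$, on $\cD=\{|\lambda-\tau|<\tau/2\}$, where $\varphi$ is any smooth real function with $|\nabla\varphi|>1$ on the compact set.
\end{itemize}
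Both satisfy \eqref{hyp} with $C_0$ independent of $\tau$. Indeed, $L'=2\lambda$ in case (I), while in case (II)
\[
\Re\langle L'w,w\rangle=2\sigma\langle(1-|\nabla\varphi|^2)w,w\rangle,\qquad\sigma\ge|\lambda|/3.
\]
In both cases \eqref{conj} gives
\[
|\langle[L^*,L]w,w\rangle|\le C\tau(\|\nabla w\|^2+\tau^2\|w\|^2),\qquad\|\nabla w\|^2\le C(|\lambda|^2\|w\|^2+\|Lw\|\|w\|),
\]
and the second inequality in \eqref{hyp} follows.

\section{Uniqueness}

The main result of this section is a unique continuation theorem up to the initial time. No boundary condition is imposed.

\begin{theorem}\label{thm:uniq}
Assume Condition \ref{cond}. Let $O\subset U\subset\RR^n$ be nonempty open sets, and let $u$ solve $Pu=0$ in $(0,T)\times U$ with $u|_{t=0}=0$. If $u=0$ in $(0,T)\times O$, then
\[
u=0\quad\text{in}\quad\{(t,x):\ 0<t<T-\dist_U(x,O)\},
\]
where $\dist_U$ is the distance along paths in $U$. In particular, if $\Lambda f=0$ then $f=0$ in $\{x\in\Omega:\dist(x,\partial\Omega)<T\}$, and $\Lambda$ is injective for $T\ge T_0(\Omega)$.
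\end{theorem}

\begin{remark}
By finite propagation speed, the set on which $f$ is determined cannot be enlarged. The theorem also applies to vanishing Cauchy data on an open part of a boundary, after extending $u$ by zero across that part.
\end{remark}

In the rest of the section $u$ solves $Pu=0$ in $(0,T)\times U$ with $u|_{t=0}=0$, and $f=\partial_tu|_{t=0}$. We define the first arrival time
\[
h(x)=\sup\{t\in[0,T]:\ u=0\text{ in }(0,t)\times U'\text{ for some neighborhood }U'\text{ of }x\}.
\]
It is lower semicontinuous, $u$ vanishes for $t<h(x)$, and $f=0$ in the open set $\{h>0\}$. The notation $\lesssim$ allows constants that are independent of the large parameter $\tau$.

The first lemma propagates zeros where the source is absent. It is a causal form of Tataru's theorem (compare \cite[Lemma 6]{BDU} and \cite[Lemma 2]{AP18}), and it does not use Condition \ref{cond}.

\begin{lemma}\label{lem:prop}
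If $0<h(x_1)<T$, $\varphi$ is smooth, and $h-\varphi$ has a local minimum at $x_1$, then $|\nabla\varphi(x_1)|\le1$.
\end{lemma}

\begin{proof}
Suppose not, and fix $T'\in(h(x_1),T)$. We add a constant to $\varphi$ and subtract $|x-x_1|^2$ from it. Then $\varphi(x_1)=h(x_1)$, and on a small ball around $x_1$
\[
h\ge\varphi+|x-x_1|^2,\qquad|\nabla\varphi|>1,\qquad f=0 .
\]
Let $\chi$ be a cutoff in this ball, equal to one near $x_1$. Shrinking the ball if necessary, there is $\delta>0$ such that $\varphi\le T'-\delta$ on the ball and $h\ge\varphi+\delta$ on $\supp\nabla\chi$. Let $\zeta(t)$ equal one for $t\le T'$ and vanish near $T$. We extend $\zeta u$ and $\kappa$ by zero for $t>T$, and set
\[
W(\lambda)=\chi e^{\lambda\varphi}\int_0^\infty e^{-\lambda t}\zeta u\,dt .
\]
Since $u$ is supported in $t\ge\varphi$, $\|W\|$ is bounded for $\sigma\ge0$. The function $P(\zeta u)$ is supported in $t\ge T'$. With $L$ and $\cD$ as in (II) we therefore have
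\[
LW=-\lambda\Big(a+\int_0^Te^{-\lambda t}\kappa\,dt\Big)W+O(e^{-\delta\sigma})\quad\text{in }L^2 .
\]
By elliptic regularity $W$ is holomorphic with values in $H^2$.

We apply \eqref{key} with $\Psi=|\lambda-\tau|^2/R^2$. The first term of $LW$ is absorbed for large $\tau$. The boundary term is exponentially small, because $\Psi\ge\tau/(8N^2)$ near $\partial\cD$. By the mean value inequality, $\|W(\tau)\|\lesssim e^{-\delta'\tau}$ for some $\delta'>0$.

For a test function $\psi$, the entire function $\langle W(\lambda),\psi\rangle$ is the Laplace transform of
\[
t\mapsto\int\chi(x)(\zeta u)(t+\varphi(x),x)\overline{\psi(x)}\,c^{-2}dx,
\]
which has compact support in $[0,\infty)$. The product $e^{\delta'\lambda}\langle W(\lambda),\psi\rangle$ has exponential type and is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded for $\sigma\ge0$. The Paley--Wiener theorem now shows that $\chi\zeta u=0$ for $t<\varphi(x)+\delta'$. This contradicts $h(x_1)=\varphi(x_1)$.
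\end{proof}

It remains to cross the boundary of the support of $f$, which is the step where \cite{AP18} needs convexity. In the next two lemmas we assume Condition \ref{cond} and
\begin{equation}\label{oneside}
u=0\ \text{ in }(0,t_0)\times\{\rho<0\}\text{ near }x_0,\qquad\rho(x_0)=0,\quad|\nabla\rho|=1,
\end{equation}
after decreasing $t_0$ if necessary. We may suppose $\theta_0<\pi/4$. We first show that, at depth $\delta$, the wave becomes analytic in time after a delay proportional to $\delta$.

\begin{lemma}\label{lem:analytic}
There are $\theta\in(0,\theta_0)$, $0<\ell<\min\{1/8,t_0/2\}$, $C_1>0$ and a ball $U_0$ centered at $x_0$ with the following property. For small $\delta>0$ and $t_*=C_1\delta$, the function $u$ extends holomorphically in $t$, with values in $H^1(U_0\cap\{\rho<5\delta\})$, to a neighborhood of the closed triangle with vertices $t_*$ and $\ell\pm i(\ell-t_*)\tan\theta$.
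\end{lemma}

\begin{proof}
Take $x_1\in\{\rho=0\}$ near $x_0$ and a small $s>0$. We pass to the variables $(t/s,(x-x_1)/s)$ and replace $\rho$ by $\rho/s$. The equation keeps its form, and $c,1/c,\rho$ stay bounded in $C^2$. We may then assume that the equation and \eqref{oneside} hold in $[0,4]\times B(0,1)$, and that $\kappa$ is holomorphic for $|t|<5$, $|\arg t|<\theta_0$.

\medskip
\noindent{\bf Claim.} {\it There are $d,d'>0$, independent of $x_1$ and $s$, such that $u$ extends holomorphically to $|t-3/2|<d$ with values in $H^1(B(0,d'))$.}
\medskip

In the original variables this gives an extension to the disc $|t-3s/2|<ds$ in the ball $B(x_1,d's)$. As $x_1$ varies, these balls cover $U_0\cap\{0\le\rho\le d''s\}$ for some fixed $U_0$ and $d''>0$. Letting $s$ run from a multiple of $\delta$ up to a fixed small number, we obtain the lemma.

To prove the claim, let $G_\epsilon(z)=(2\pi\epsilon)^{-1/2}e^{-z^2/2\epsilon}$ and $F^\epsilon(z)=\int_0^4G_\epsilon(z-t)F(t)dt$. Then
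\begin{equation}\label{apriori}
\|u^\epsilon(z)\|_{H^1}+\|(u_t)^\epsilon(z)\|\lesssim e^{(\Im z)^2/2\epsilon}.
\end{equation}
We write $O(1)$ for terms bounded in $L^2(B(0,1))$ as $\epsilon\to0$. Note that $G_\epsilon(z)$ is bounded when $|\Re z|\ge1$ and $|\Im z|\le1/2$. Hence, for $1\le\Re z\le3$ and $|\Im z|\le1/2$, we have $(u_t)^\epsilon=\partial_zu^\epsilon+O(1)$ and
\[
(\partial_z^2+\cA+a\partial_z)u^\epsilon(z)+\int_0^4\kappa(\xi)(u_t)^\epsilon(z-\xi)d\xi=O(1).
\]

Let $\theta_1=\pm\theta_0/2$ and $z=t_1+re^{i\theta_1}$, with $1\le t_1\le2$ and $0\le r\le1/2$. We deform the path of $\xi$ into the polygon through $0$, $re^{i\theta_1}$, $4+ir\sin\theta_1$ and $4$. On the second side $z-\xi$ is real, and on the third $\Re(z-\xi)\le-1$. These two sides therefore contribute $O(1)$. So $y(r)=u^\epsilon(t_1+re^{i\theta_1})$ satisfies
\begin{equation}\label{rotated}
e^{-2i\theta_1}y_{rr}+\cA y+e^{-i\theta_1}ay_r+\int_0^r\kappa\big((r-r')e^{i\theta_1}\big)y_r(r')dr'=O(1),
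\end{equation}
and $y=0$ for $\rho<0$.

We use \eqref{carl2} with $\vartheta=e^{-2i\theta_1}$ and $\mu=\mu_0$. We take $\beta$ nondecreasing, with $\beta=0$ for $r\le1/4$ and $\beta\ge1$ for $r\ge3/8$. Let $\chi\in C_0^\infty(U_\mu)$ equal one near $0$. There is $\delta_0\in(0,1]$, independent of $x_1$ and $s$, such that $\varphi\le-\delta_0$ at the points of $U_\mu\cap\{\rho\ge0\}$ where $\chi\ne1$. Put $\tau=1/(\delta_0\epsilon)$. Let $\zeta(r)$ be a cutoff supported in $(\sqrt\epsilon,1/2)$ and equal to one on $[2\sqrt\epsilon,3/8]$, and set $v=e^{\tau(\varphi-\beta)}\chi\zeta y$.

By \eqref{apriori}, $y$ and its first derivatives are $O(e^{\delta_0\tau/8})$ in $L^2$, and they are $O(1)$ for $r\le2\sqrt\epsilon$. After multiplication by the weight they are thus $O(1)$ on the set where $\chi\zeta\ne1$. Since $\beta$ is nondecreasing, the Volterra operator in \eqref{rotated} is bounded in the weighted $L^2$ norm, uniformly in $\tau$. Hence $\|P_\tau v\|\lesssim\|v\|_{1,\tau}+\tau$, and \eqref{carl2} gives $\|v\|_{1,\tau}\lesssim\tau$. For small $d'$ it follows that
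\[
\int_0^{1/4}\|y(r)\|^2_{H^1(B(0,d'))}dr\lesssim e^{2C'd'/\epsilon},
\]
with $C'$ independent of $x_1,s,d'$.

As $t_1$ and the sign of $\theta_1$ vary, the segments $t_1+[0,1/4]e^{i\theta_1}$ cover a disc $|z-3/2|<3d$, where $d$ depends only on $\theta_0$. Choose $d'$ with $C'd'\le d^2/4$. By the mean value property, $u^\epsilon$ and $\partial_zu^\epsilon$ are $O(e^{d^2/4\epsilon})$ in $H^1(B(0,d'))$ for $|z-3/2|\le2d$.

Finally, consider the holomorphic functions
\[
I_\epsilon(t)=\int_{-d}^dG_\epsilon(\eta)u^\epsilon(t+i\eta)d\eta,\qquad|t-3/2|<d .
\]
We have $\partial_\epsilon G_\epsilon=\frac12G_\epsilon''$ and $\partial_\epsilon u^\epsilon(t+i\eta)=-\frac12\partial_\eta^2u^\epsilon(t+i\eta)$. Therefore
\[
\partial_\epsilon I_\epsilon=\tfrac12\big[G_\epsilon'u^\epsilon-G_\epsilon\partial_\eta u^\epsilon\big]_{\eta=-d}^{\eta=d}=O(\epsilon^{-2}e^{-d^2/4\epsilon}),
\]
and $I_\epsilon$ converges uniformly as $\epsilon\to0$. For real $t$, $I_\epsilon$ is the convolution of $1_{(0,4)}u$ with $e^{-t^2/2\epsilon}\sin(dt/\epsilon)/(\pi t)$, so its limit is $u$. This proves the claim.
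\end{proof}

\begin{lemma}\label{lem:local}
Under Condition \ref{cond} and \eqref{oneside}, $h(x_0)>0$.
\end{lemma}

\begin{proof}
We keep $\theta,\ell,C_1$ from Lemma \ref{lem:analytic} and take $\varphi$, $B$ as in \eqref{weight}. The parameters are chosen in this order: $\mu$ large, then $N$ from Lemma \ref{lem:holo}, then $\delta$ small. After that $\tau\to\infty$.

Let $\chi$ be a smooth function of $\varphi$, equal to one for $\varphi\ge-\delta$ and to zero for $\varphi\le-2\delta$. For small $\delta$, the restriction of $\chi u$ to $U_\mu$ has compact support in $U_\mu\cap U_0\cap\{0\le\rho\le4\delta\}$, where $\varphi\le0$. The function $y=e^{\tau\varphi}\chi u$ satisfies
\begin{equation}\label{eqy}
y_{tt}+By+ay_t+\kappa*y_t=r,\qquad y(0)=0,
\end{equation}
where $r=e^{\tau\varphi}[\cA,\chi]u=O(e^{-\delta\tau})$ in $L^2$. We will prove that
\begin{equation}\label{goal}
\cN:=\Big(\int_0^\ell e^{-2\tau t^2}\big(\|y_t\|^2+\tau^2\|y\|^2\big)dt\Big)^{1/2}\lesssim e^{-\delta\tau/2}.
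\end{equation}
Letting $\tau\to\infty$, this gives $u=0$ where $\varphi(x)-t^2>-\delta/2$, which proves the lemma.

\medskip
\noindent{\it Step 1: low frequencies.} Let $\check y$ be the odd extension of $y$ in $t$. Let $\chi_0\in C_0^\infty(-\ell,\ell)$ be even and equal to one on $[-\ell/2,\ell/2]$, and set $v=\chi_0e^{-\tau t^2}\check y$. Since $y(0)=0$, $(\partial_t^2+B)\check y$ is the odd extension of $r-ay_t-\kappa*y_t$. The weight $e^{-\tau t^2}$ decreases for $t>0$, so the memory term is bounded by a multiple of $\cN$. Thus, with $\vartheta=1$ and $\beta=t^2$, we have $\|P_\tau v\|\lesssim\cN+e^{-\delta\tau}$. Also $\|\partial_tv\|\le C\cN$, where in this step $C$ is independent of $\mu$ and $\delta$. By \eqref{carl1}, for large $\tau$,
\[
\tau\|v\|\le C\mu^{-1/2}\cN+O(e^{-\delta\tau}).
\]
Let $H=1_{(-\ell,\ell)}e^{-\tau t^2}\partial_t\check y$. It is even, and $H=\partial_tv+2\tau tv+O(e^{-\delta\tau})$ in $L^2$. The frequencies $|\omega|\le2\tau$ of $\partial_tv$ have norm at most $2\tau\|v\|$. Writing $\widehat H$ for the Fourier transform in $t$, we get
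\[
\cN\le C\tau\|v\|+C\|\widehat H\|_{L^2(\omega>2\tau)}+O(e^{-\delta\tau}).
\]
We now fix $\mu$ so large that these two inequalities give
\begin{equation}\label{low}
\cN\lesssim\|\widehat H\|_{L^2(\omega>2\tau)}+e^{-\delta\tau}.
\end{equation}

\noindent{\it Step 2: the Laplace transform along a bent path.} Let $z=\ell-i(\ell-t_*)\tan\theta$ and $\gamma=[0,t_*]\cup[t_*,z]$. By Lemma \ref{lem:analytic} and Condition \ref{cond}, the memory term continues holomorphically to the triangle. It is given there by $\int\kappa(t-s)y_t(s)ds$, taken along $[0,t_*]\cup[t_*,t]$. So \eqref{eqy} holds along $\gamma$. On the triangle $y$ and $y_t$ are bounded in $L^2$ uniformly in $\tau$, and $r=O(e^{-\delta\tau})$. Set
\[
\eta=\tfrac14\tan\theta,\qquad\cD=\{|\sigma|<\eta\tau,\ \omega>\tau/2\},\qquad W(\lambda)=\int_\gamma e^{-\lambda t}y\,dt .
\]
There is $c_1>0$, independent of $\delta$, such that for $\lambda\in\cD$ and $s\in\gamma$
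\begin{equation}\label{angles}
\Re(\lambda e^{-i\theta})\ge c_1|\lambda|,\qquad\Re(\lambda z)\ge c_1|\lambda|,\qquad\Re(\lambda s)\ge-t_*|\sigma| .
\end{equation}
By the theorems of Fubini and Cauchy,
\[
\int_\gamma e^{-\lambda t}(\kappa*y_t)dt=\int_\gamma e^{-\lambda s}y_t(s)\int_0^{z-s}e^{-\lambda\xi}\kappa(\xi)\,d\xi\,ds .
\]
On the segment from $z-s$ to $z$, \eqref{angles} gives $|e^{-\lambda(s+\xi)}|\le e^{-c_1|\lambda|/2}$ when $\delta$ is small. We may therefore replace the upper limit $z-s$ by $z$ with an error of that size. Integrating by parts in the other terms of \eqref{eqy}, we obtain
\begin{equation}\label{eqW}
(\lambda^2+B)W=y_t(0)-VW+E,\qquad V=\lambda\Big(a+\int_0^ze^{-\lambda\xi}\kappa(\xi)d\xi\Big).
\end{equation}
Here $|V|\lesssim|\lambda|$ and $E=\int_\gamma e^{-\lambda t}r\,dt+O(|\lambda|e^{-c_1|\lambda|/2})$. In particular $W$ is holomorphic in $\cD$ with values in $H^2$. We use Plancherel's theorem on $[0,t_*]$ and \eqref{angles} on $[t_*,z]$ to get, for $|\sigma|<\eta\tau$,
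\begin{equation}\label{growth}
\int_{\tau/2}^\infty\|\lambda W\|^2d\omega\lesssim e^{2t_*|\sigma|},\qquad\int_{\tau/2}^\infty\|E\|^2d\omega\lesssim e^{2t_*|\sigma|-2\delta\tau}.
\end{equation}

\noindent{\it Step 3: high frequencies.} We use Lemma \ref{lem:holo} for the family (I), with
\[
\Psi=\big(\sigma^2+(\tau-\omega)_+^2\big)/R^2 .
\]
The number $N$ does not depend on $\delta$. Since $t_*=C_1\delta$, for small $\delta$ we have
\[
t_*|\sigma|-\sigma^2/R^2\le N^2t_*^2\tau/4\le\delta\tau/4 .
\]
Moreover $\Psi\ge\eta^2\tau/(2N^2)$ within distance $R$ of $\partial\cD$. So for small $\delta$, \eqref{growth} gives
\begin{equation}\label{errors}
\tn E+\tn{\lambda W}_\partial\lesssim e^{-\delta\tau/2}.
\end{equation}

We first remove the source $y_t(0)$ by a cutoff on the time scale $1/R$. Let $\zeta\in C_0^\infty(-1,1)$ equal one near $0$, and let $W_1$ be the Laplace transform of $\zeta(Rt)y$. Then $(\lambda^2+B)W_1=y_t(0)+E_1$, where $E_1$ is the Laplace transform of
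\[
\zeta(Rt)(r-ay_t-\kappa*y_t)+2R\zeta'(Rt)y_t+R^2\zeta''(Rt)y .
\]
On $[0,1/R]$ we have $e^{-\tau t^2}\ge e^{-1}$ and $|e^{-\lambda t}|\le e^{|\sigma|/R}$. By Plancherel's theorem,
\[
\tn{\lambda W_1}\lesssim\cN,\qquad\tn{E_1}\lesssim R\cN+e^{-\delta\tau},\qquad\tn{\lambda W_1}_\partial\lesssim e^{-\delta\tau/2}.
\]
Now $(\lambda^2+B)(W-W_1)=-VW+E-E_1$, and \eqref{key} gives
\[
\tn{\lambda(W-W_1)}\lesssim\tau^{-1/2}\big(\tn{\lambda W}+R\cN\big)+e^{-\delta\tau/2}.
\]
Consequently $\tn{\lambda W}\lesssim\cN+e^{-\delta\tau/2}$.

Next we remove the source by reflection. For a function $F$ on $\cD$ write $\widetilde F(\lambda)=\overline{F(-\bar\lambda)}$. The set $\cD$ and the weight $\Psi$ are invariant under $\lambda\mapsto-\bar\lambda$. Since $B$ and $y_t(0)$ are real, $Z=W-\widetilde W$ satisfies
\[
(\lambda^2+B)Z=-VW+\widetilde V\widetilde W+E-\widetilde E .
\]
A second application of \eqref{key} gives $\tn{\lambda Z}\lesssim\tau^{-1/2}\cN+e^{-\delta\tau/2}$. On the discs of radius $R$ centered at $i\omega$, $\omega\ge\tau$, we have $\Psi\le2$. The mean value inequality on these discs yields
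\begin{equation}\label{high}
\Big(\int_\tau^\infty\|\omega Z(i\omega)\|^2d\omega\Big)^{1/2}\lesssim\tau^{-1/2}\cN+e^{-\delta\tau/2}.
\end{equation}

\noindent{\it Step 4: conclusion.} Let $J(\omega')=\int_\gamma e^{-i\omega't}y_t\,dt$ for real $\omega'$. Then $\|J(\omega')\|\lesssim e^{|\omega'|/8}$. For $\omega'\ge\tau$ we have
\[
2\Re J(\omega')=i\omega'Z(i\omega')+O(e^{-c_1\omega'}).
\]
In the formula $\widehat H(\omega)=2\Re\int_0^\ell e^{-i\omega t-\tau t^2}y_t\,dt$ we deform $[0,\ell]$ into $\gamma\cup[z,\ell]$. Since $\theta<\pi/4$, the vertical segment contributes $O(e^{-\delta\tau}/\omega)$. On $\gamma$ we write $e^{-\tau t^2}=\int G_{2\tau}(\omega'')e^{i\omega''t}d\omega''$. The result is
\[
\widehat H(\omega)=\int_\RR G_{2\tau}(\omega-\omega')\,2\Re J(\omega')\,d\omega'+O(e^{-\delta\tau}/\omega),\qquad\omega>2\tau .
\]
If $\omega'<\tau$, then $\omega-\omega'\ge\max\{\tau,|\omega'|\}$, and the integrand is $O(e^{-(\omega-\omega')/8})$. This part of the integral is $O(e^{-\tau/8})$ in $L^2(\omega>2\tau)$. The part $\omega'\ge\tau$ is bounded by \eqref{high} and Young's inequality. Hence
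\[
\|\widehat H\|_{L^2(\omega>2\tau)}\lesssim\tau^{-1/2}\cN+e^{-\delta\tau/2}.
\]
Together with \eqref{low}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $U_+=\{h>0\}$. We claim that
\begin{equation}\label{lip}
h(x)\ge h(x')-\dist(x,x')\qquad\text{for }x\in B_g(x',r),
\end{equation}
whenever the geodesic ball $B_g(x',r)$ lies in $U_+$ and $r$ is less than the injectivity radius.

Take $r'<r$ and a smooth function $\Theta$ on $[0,r']$ with $\Theta(0)=0$, $\Theta'>1$ and $\Theta(r')\ge T$. Suppose that the minimum of $h+\Theta(\dist(\cdot,x'))$ over the closed ball of radius $r'$ is less than $h(x')$. It is then attained at an interior point $x_1\ne x'$ with $h(x_1)<T$, which contradicts Lemma \ref{lem:prop}. Given $x$, we can choose $r'$ and $\Theta$ with $\Theta(\dist(x,x'))$ as close to $\dist(x,x')$ as we like. This proves \eqref{lip}.

Let $x(s)$ be a unit speed path in $U$ of length less than $T$, with $x(0)\in O$. By \eqref{lip}, $h(x(s))\ge T-s$ as long as the path stays in $U_+$. Suppose that it first leaves $U_+$ at $s_1$. Take $s_2<s_1$ close to $s_1$, and let $r\le s_1-s_2$ be the distance from $x(s_2)$ to $U\setminus U_+$. By \eqref{lip}, $h\ge T-s_1>0$ in $B_g(x(s_2),r)$. The boundary of this ball contains a point $x_0$ with $h(x_0)=0$. This contradicts Lemma \ref{lem:local} with $\rho=\dist(\cdot,x(s_2))-r$. Hence $h\ge T-\dist_U(\cdot,O)$, which is the first assertion.

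If $\Lambda f=0$, uniqueness for the exterior Dirichlet problem gives $u=0$ in $(0,T)\times(\RR^n\setminus\bar\Omega)$. We take $U=\RR^n$ and $O=\RR^n\setminus\bar\Omega$. The case $T=T_0$ is included because the level sets of the distance function have measure zero.
\end{proof}

\section{Stability}

If $T>T_1/2$, every unit speed geodesic that starts in $\bar\Omega$ lies outside $\bar\Omega$ at some time $t$ with $|t|<T$. The condition $u|_{t=0}=0$ couples the two directions along each geodesic. For this reason it is enough to observe one of them, even in the presence of damping. We write $\Omega^c=\RR^n\setminus\bar\Omega$.

\begin{theorem}\label{thm:stab}
Let $T_1(\Omega)/2<T<\infty$. Then $\ker\Lambda$ has finite dimension. Suppose that $\Lambda$ is injective, which is the case under Condition \ref{cond}. Then for every $M\ge0$ there is $C$ such that
\begin{equation}\label{obs}
\|f\|^2\le C\int_0^T\int_{\Omega^c}|\partial_t(e^{-Mt}u)|^2dxdt,\qquad f\in L^2(\Omega).
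\end{equation}
Moreover, $\|f\|\le C\|\Lambda f\|_{H^1(\Sigma)}$.
\end{theorem}

\begin{proof}
We first prove the following.

\medskip
\noindent{\bf Claim.} {\it If $f_k\rightharpoonup0$ in $L^2(\Omega)$, and the solutions $u_k$ satisfy $\partial_t(e^{-Mt}u_k)\to0$ in $L^2((0,T)\times\Omega^c)$, then $\|f_k\|\to0$.}
\medskip

The $u_k$ are bounded in the energy space and supported in a fixed compact set. So $u_k\to0$ in $L^2$, and $\partial_tu_k\to0$ in $L^2((0,T)\times\Omega^c)$. If $\kappa$ is $C^1$ in time, then
\[
\kappa*\partial_tu_k=\kappa(0)u_k+\kappa_t*u_k\to0\quad\text{in }L^2.
\]
By density of such kernels, $\kappa*\partial_tu_k\to0$ for every $\kappa\in L^1((0,T);L^\infty)$. The odd extensions $z_k$ of $u_k$ therefore satisfy
\[
(\partial_t^2+\cA+a\,{\rm sgn}(t)\partial_t)z_k\to0\quad\text{in }L^2((-T,T)\times\RR^n).
\]

Let $\mathfrak m$ be the $H^1$ microlocal defect measure of a subsequence of $z_k$ \cite{Gerard}. It vanishes over an open set exactly when the subsequence tends to zero in $H^1_{loc}$ there. We recall its properties for a damped wave equation with smooth damping coefficient \cite{Gerard,Lebeau}. It is carried by the characteristic set, and its derivative along the bicharacteristic flow is $\mathfrak m$ times a function bounded by a multiple of the supremum of that coefficient.

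These properties persist for the coefficient $a\,{\rm sgn}(t)$. Indeed, smoothing ${\rm sgn}(t)$ on $|t|<\epsilon$ changes the equation by $O(\epsilon^{1/2})$ in $L^2$, uniformly in $k$, because the energy is bounded at each time. By Gronwall's inequality, $\supp\mathfrak m$ is a union of bicharacteristics.

By finite propagation speed, each of these bicharacteristics lies over $\bar\Omega$ at $t=0$. Since $T>T_1/2$, it passes over $(-T,T)\times\Omega^c$. There $\mathfrak m=0$, because $\partial_tz_k\to0$ and $\partial_t$ is elliptic on the characteristic set. Hence $\mathfrak m=0$, and $u_k\to0$ in $H^1((T/4,T/2)\times\RR^n)$. The backward energy estimate for $\partial_t^2+\cA+a\partial_t$ now gives $\|f_k\|\to0$ along the subsequence. As this applies to every subsequence, the claim follows.

By the claim, $\ker\Lambda$ contains no infinite orthonormal sequence. Suppose that $\Lambda$ is injective and \eqref{obs} fails. Then there are unit vectors $f_k\rightharpoonup f$ for which the integral in \eqref{obs} tends to zero. The solution with source $f$ vanishes in $\Omega^c$, so $f=0$. This contradicts the claim.

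Finally, in $\Omega^c$ the function $u$ solves the wave equation with zero initial data and Dirichlet data $\Lambda f$. By \cite{LLT}, the energy of such a solution is at most $C\|\Lambda f\|^2_{H^1(\Sigma)}$. We combine this with \eqref{obs} for $M=0$.
\end{proof}

\begin{remark}
The same argument gives $\|f\|_{H^1}\le C\|\partial_t\Lambda f\|_{H^1(\Sigma)}$ for $f\in H_0^1(\Omega)$, which is the form of the estimate in \cite{AP18}. The pressure $p=u_t$ solves $Pp=-\kappa f$ with data $(f,-af)$. The terms $\kappa f$ and $af$ contribute compact operators. After subtracting them one uses the even extension in place of the odd one. The bound $T_1/2$ cannot be lowered in general, even when $a=\kappa=0$ \cite{SU09,SU11}.
\end{remark}

\section{Reconstruction}

The time reversal of \cite{Pal16,AP18} gives a contraction when the attenuation dissipates energy and enough energy is outside $\Omega$ at the final time. We apply it to $w=e^{-Mt}u$ with $M$ large. This makes any attenuation dissipative. It also creates a loss of energy in $\Omega^c$ throughout $(0,T)$, which is the quantity controlled by \eqref{obs}.

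Let $\kappa_M=e^{-Mt}\kappa$. Then $w$ solves
\begin{equation}\label{eqw}
w_{tt}+\cA w+qw+Dw_t=0,\qquad w|_{t=0}=0,\quad w_t|_{t=0}=f,
\end{equation}
where
\[
q=M^2+aM,\qquad Dy=(2M+a)y+\Big(\kappa_M+M\int_0^t\kappa_M\,ds\Big)*y .
\]
The kernel in $D$ has norm at most $(1+MT)\|\kappa_M\|_{L^1L^\infty}=o(M)$ as $M\to\infty$. We fix $M>0$ so large that $q\ge0$ and $\langle Dy,y\rangle\ge0$ for all real $y\in L^2((0,T)\times\RR^n)$. The adjoint $D^*$ involves only later times.

Given the data $m=\Lambda f$, we can therefore solve the backward problem
\begin{equation}\label{TR}
\left\{\begin{array}{ll}
v_{tt}+\cA v+qv-D^*v_t=0&\text{in }(0,T)\times\Omega,\\
v=e^{-Mt}m&\text{on }\Sigma,\\
(v,v_t)|_{t=T}=(\phi,0)&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $(\cA+q)\phi=0$ in $\Omega$ and $\phi=e^{-MT}m(T)$ on $\partial\Omega$. The time reversal operator is $Am=v_t|_{t=0}$.

\begin{theorem}\label{thm:rec}
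Let $T_1(\Omega)/2<T<\infty$, and assume Condition \ref{cond} or, more generally, that $\Lambda$ is injective. Then $A\Lambda={\rm Id}-K$ with $\|K\|<1$ on $L^2(\Omega;c^{-2}dx)$, and
\[
f=\sum_{j=0}^\infty K^jAm,\qquad m=\Lambda f .
\]
\end{theorem}

\begin{proof}
Let $E_U(w,t)=\int_U(w_t^2+|\nabla w|^2+qw^2)c^{-2}dx$. Let $e$ be the finite energy solution of
\[
e_{tt}+\cA e+qe-D^*e_t=-(D+D^*)w_t,\qquad e|_\Sigma=0,\qquad(e,e_t)|_{t=T}=(w(T)-\phi,w_t(T)).
\]
Then $v=w-e$ is the unique finite energy solution of \eqref{TR}, and $Kf=e_t|_{t=0}$. Moreover,
\[
e_{tt}+\cA e+qe=-Dw_t-D^*v_t .
\]
With products taken over $(0,T)\times\Omega$, the energy identity gives
\begin{align*}
E_\Omega(e,0)&=E_\Omega(e,T)+2\langle Dw_t+D^*v_t,\,w_t-v_t\rangle\\
&=E_\Omega(e,T)+2\langle Dw_t,w_t\rangle-2\langle Dv_t,v_t\rangle\ \le\ E_\Omega(w,T)+2\langle Dw_t,w_t\rangle .
\end{align*}
In the last step we used that $\phi$ is orthogonal to $w(T)-\phi\in H_0^1(\Omega)$ for the quadratic form of $\cA+q$. Since $D=2M$ in $\Omega^c$, the energy identity for \eqref{eqw} in $\RR^n$ reads
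\[
E_\Omega(w,T)+2\langle Dw_t,w_t\rangle=\|f\|^2-E_{\Omega^c}(w,T)-4M\int_0^T\int_{\Omega^c}w_t^2\,dxdt .
\]
By \eqref{obs}, $\|Kf\|^2\le E_\Omega(e,0)\le(1-4M/C)\|f\|^2$.
\end{proof}

\section{Non-uniqueness for smooth kernels}

We now show that Condition \ref{cond} cannot be replaced by smoothness in any of the three preceding theorems.

\begin{theorem}\label{thm:counter}
There are a bounded connected $\Omega\subset\RR^2$ with smooth boundary, a smooth speed $c$, a real kernel $\Phi\in C^\infty(\RR\times\RR^2)$ and a nonzero $f\in C_0^\infty(\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] $c-1=\Phi=0$ outside $\Omega$, and $T_1(\Omega)<\infty$.
\item[(ii)] For every $\gamma\in(0,1)$ and $T>0$ there is $C$ such that $|\partial_t^m\Phi|\le C^{m+1}(m!)^{1/\gamma}$ on $[0,T]\times\RR^2$ for all $m$.
\item[(iii)] The solution of $u_{tt}-c^2\Delta u+\Phi*u=0$ with data $(0,f)$ stays supported in a fixed compact subset of $\Omega$. In particular $\Lambda f=0$ for every $T$.
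\end{itemize}
If the requirement $T_1(\Omega)<\infty$ is dropped, $\Omega$ can be taken to be a disc.
\end{theorem}

The wave will be supported in a set $S$ whose boundary is concave for $g$. We first arrange that no geodesic is trapped in $\Omega$.

\begin{lemma}\label{lem:geometry}
There are $\Omega$ and $c$ as in (i), and a compact set $S\subset\Omega$ bounded by finitely many disjoint circles, with the following property. Each circle $\{r=r_0\}$ has a collar in $S$ on which, in polar coordinates about its center and with $s=|\log(r/r_0)|$,
\begin{equation}\label{collar}
\cA=-\nu(s)^{-2}(\partial_s^2+\partial_\theta^2),\qquad\nu>0,\quad\nu'>0 .
\end{equation}
\end{lemma}

\begin{proof}
For a radial speed, \eqref{collar} holds with $\nu=r/c$. So we need $r/c$ to increase towards the interior of $S$.

Let $(r,\theta)$ be polar coordinates at the origin, let $y=r-1$, and let $\ell>0$ be small. Take $\chi_0\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$. Take a cutoff $\chi_1(\theta)$ equal to one on $[0,\ell]$ and supported in $[-\ell^{3/2},\ell+\ell^{3/2}]$, with $|\chi_1'|\le2\ell^{-3/2}$. Set
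\[
c=1+2y\big[(1-\chi_1(\theta))\chi_0(y/\ell^3)+\chi_1(\theta)\chi_0(y/\ell^2)\big].
\]
Near the unit circle $c=1+2y$, so $r/c$ increases inwards. The gradient of $c$ is bounded uniformly in $\ell$, and $c=1$ outside
\[
S_0=\{|y|\le2\ell^3\}\cup\{|y|\le2\ell^2,\ \theta\in\supp\chi_1\}.
\]

We claim that no complete geodesic stays in $S_0$. Parametrize such a geodesic by Euclidean arc length. Its acceleration is bounded uniformly in $\ell$. From $|y|\le2\ell^2$ we get $|y'|=O(\ell)$, so it winds around the origin with $|\theta'|=1+o(1)$. Outside $\supp\chi_1$ we have $|y|\le2\ell^3$, and hence $|y'|=O(\ell^{3/2})$. It follows that $y=O(\ell^3)$ and $y'=O(\ell^{3/2})$ at both ends of the arc $0\le\theta\le\ell$. On this arc, as long as $|y|\le\ell^2$, the geodesic equation reads
\[
y''=(1-y'^2)(1/r-2/c)=-1+o(1).
\]
So $|y|\le(1/2+o(1))\ell^2$ on the whole arc, and $y'$ changes by $-\ell(1+o(1))$ across it. This is a contradiction for small $\ell$, which we now fix.

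Let $O=B(0,2)\setminus S_0$. Every geodesic through $\bar B(0,3/2)$ meets $O$. By compactness, within a uniform time it contains a straight segment of a fixed length, lying in a fixed compact subset of $O$.

Consider a triangular lattice of mesh $\epsilon$. Its parallel rows are at most $\sqrt3\epsilon/2<0.9\epsilon$ apart. So every line passes at distance less than $0.45\epsilon$ from a lattice point. By compactness the same is true of every segment of length $C\epsilon$, for some absolute constant $C$. Let $x_i$ be the lattice points with $\bar B(x_i,0.49\epsilon)\subset O$, and for small $\epsilon$ put
\[
\Omega=B(0,3)\setminus\bigcup_i\bar B(x_i,0.45\epsilon),\qquad S=\bar B(0,1)\setminus\bigcup_iB(x_i,0.49\epsilon).
\]
Geodesics through $\bar B(0,3/2)$ leave $\bar\Omega$ within a uniform time, and all other geodesics are straight. Thus $T_1(\Omega)<\infty$. Near the small circles $c=1$, so $\nu=r$ increases into $S$.
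\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We take $\Omega,c,S$ from Lemma \ref{lem:geometry}. For the last assertion we take instead $\Omega=B(0,3)$ and $S=\bar B(0,1)$.

We construct the Laplace transforms $U$ of $u$ and $V$ of $\Phi$ as functions of $\zeta=\lambda^2$. They will be holomorphic near $\zeta=\infty$ and will vanish there, and they will satisfy
\begin{equation}\label{target}
\cR[U]:=(\zeta+\cA)U-f=-VU,\qquad\zeta U\to f\ \text{ as }\zeta\to\infty .
\end{equation}

\noindent{\it Step 1: a sequence of modes.} We work in one collar. Let $J$ be a large integer, the same for all collars. For $j\ge J$ let $k_j=2^j$, $s_j=1/j$ and $Z_j=[s_j-1/k_j,s_j]$. Define
\[
\begin{array}{llll}
\omega_j^2=k_j^2/\nu(s_j)^2,&Q_j=k_j^2-\omega_j^2\nu^2,&Y_j=\sin k_j\theta&\quad(j>J),\\[.3em]
\omega_J^2=-k_J^2,&Q_J=k_J^2\nu^2,&Y_J=1.&
\end{array}
\]
Let $w_j$ solve $w_j''=Q_jw_j$ with $w_j(0)=0$ and $w_j(s_j)=A_j>0$. Then $f_j=w_jY_j$ satisfies $\cA f_j=\omega_j^2f_j$.

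Since $\nu'>0$, we have $c_1k_j^2(s_j-s)\le Q_j\le Ck_j^2$ on $[0,s_j]$. By Sturm comparison $w_j$ is positive on $(0,s_j]$, and there
\[
k_j\sqrt{c_1(s_j-s)}\le w_j'/w_j\le Ck_j+1/s .
\]
Hence $w_j$ is comparable to $A_j$ on $Z_j$, and
\[
w_j(s_{j+1})\le A_je^{-2m_j},\qquad m_j=c_2\,2^j/j^3,
\]
for some $c_2>0$. For $j>J$ and $s\ge s_j$ we have $Q_j\le0$ and $Q_j'\le0$. Gronwall's inequality for $w_j^2+w_j'^2/(1-Q_j)$ then gives $|w_j|\le Ck_jA_j$. By the differential equation, each derivative costs a power of $k_j$.

We choose $A_J=1$ and $A_{j+1}=A_je^{-m_j}$. Call a function on $Z_j$ {\it negligible} if it and each of its derivatives in $(s,\theta)$ are $O(\exp(-k_j^\gamma))$ for every $\gamma<1$, uniformly in $j\geq J$ and in $J$. By the bounds above, $f_{j+1}/w_j$ and $f_{j-1}/w_j$ are negligible on $Z_j$. This remains true for complex $\theta$ with $|\Im\theta|\le1/k_j$.

Let $\chi_j(s)$ equal one between $Z_{j+1}$ and $Z_{j-1}$. We let it fall to zero inside the upper half of $Z_{j+1}$ and inside the lower half of $Z_{j-1}$, with each derivative costing a factor $Ck_j$. For $\chi_J$ only the first transition is made. Put
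\[
f=\sum_{j\geq J}\chi_jf_j,\qquad U^0=\sum_{j\geq J}\frac{\chi_jf_j}{\zeta+\omega_j^2}.
\]
Then $\cR[U^0]=0$ except on the halves of the intervals $Z_j$. On each half only two modes are present: $f_j$, with $\chi_j=1$, and one neighbor $f_i$, $i=j\pm1$, which is being cut off.

\medskip
\noindent{\it Step 2: making the error divisible.} Fix such a half, and write
\[
z=(\zeta+\omega_j^2)^{-1},\qquad z'=(\zeta+\omega_i^2)^{-1},\qquad\cM=\cA-\omega_j^2,\qquad E=[\cA,\chi_i]f_i .
\]
Let $I_j=[-Ck_j^2,k_J^2]$ be an interval that contains $-\omega_j^2$ and $-\omega_{j\pm1}^2$. We let $\zeta$ range over the part of the Riemann sphere where $\dist(\zeta,I_j)>1$. There $|z|,|z'|\le1$ and $|z'/z|\le Ck_j^2$.

We have $\cR[U^0]=z'E$ and $\zeta+\cA=z^{-1}+\cM$. Therefore
\[
U^1=U^0-zz'E+z^2z'\cM E\qquad\text{satisfies}\qquad\cR[U^1]=z^2z'\cM^2E .
\]
The functions $U^1/(zw_j)-Y_j$ and $\cM^2E/w_j$ are negligible, uniformly in $\zeta$. If $j=J$, then $Y_j=1$, and we take $U=U^1$ and $V=-\cR[U]/U$.

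If $j>J$ we must deal with the zeros of $Y_j$. Let $\theta_l=l\pi/k_j$. By Rouch\'e's theorem, for large $J$ the function $U^1/(zw_j)$ has exactly one zero $\Theta_l(s,\zeta)$ in the complex disc $|\theta-\theta_l|<1/k_j$. This zero is simple, smooth in $s$ and holomorphic in $\zeta$, and $\Theta_l-\theta_l$ is negligible. Let $\eta_l(\theta)$ be a cutoff supported in $|\theta-\theta_l|<1/k_j$ and equal to one for $|\theta-\theta_l|\le1/(2k_j)$. Set
\[
U=U^1+\sum_l\beta_l\,(\theta-\Theta_l)^2\eta_l(\theta),\qquad\beta_l(s,\zeta)=\frac{\nu^2\,\cR[U^1]|_{\theta=\Theta_l}}{2\big(1+(\partial_s\Theta_l)^2\big)} .
\]
On the complex disc $|\theta-\theta_l|\le1/(2k_j)$ we read $\eta_l$ as $1$, so that all these functions are holomorphic in $\theta$. The function $U$ still has $\Theta_l$ as its only zero in that disc, and the zero is simple. At $\theta=\Theta_l$,
\[
(\zeta+\cA)\big[\beta_l(\theta-\Theta_l)^2\big]=-2\nu^{-2}\big(1+(\partial_s\Theta_l)^2\big)\beta_l=-\cR[U^1].
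\]
So $\cR[U]$ vanishes at $\Theta_l$, and $V=-\cR[U]/U$ is holomorphic in the disc.

Since $\beta_l/(z^2z'w_j)$ is negligible, $\cR[U]/(zw_j)$ is negligible and vanishes at $\zeta=\infty$. Also $|U/(zw_j)|$ is bounded below on the boundaries of the discs, and for real $\theta$ at distance at least $1/(4k_j)$ from every $\theta_l$. We use Cauchy's formula in the discs and divide directly elsewhere. This shows that $V$ is smooth and negligible, and that it vanishes at $\zeta=\infty$.

Both $U-U^0$ and $V$ are supported where $s\in\supp\chi_i'$, and $U-U^0=O(\zeta^{-2})$. Elsewhere in the collar we put $U=U^0$ and $V=0$. Thus \eqref{target} holds in the collars. We now fix $J$.

\medskip
\noindent{\it Step 3: the interior.} For $s>s_J$ we have $f=f_J>0$ in each collar, with the same value of $\omega_J^2$. Extend $f$ to a smooth positive function on the rest of $S$. There, with $z=(\zeta+\omega_J^2)^{-1}$ and $\cM=\cA-\omega_J^2$, we put
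\[
U=zf-z^2\cM f,\qquad V=\frac{z\,\cM^2f}{f-z\cM f}.
\]
These functions are holomorphic for large $|\zeta|$ and satisfy \eqref{target}. They agree with the previous definitions near $s=s_J$, where $\cM f=0$.

\medskip
\noindent{\it Step 4: inversion.} Let $\mathcal S(t,\zeta)=\sinh(t\sqrt\zeta)/\sqrt\zeta$. In the interior of $S$ define
\begin{equation}\label{invert}
u(t,x)=\frac1{2\pi i}\oint U(\zeta,x)\mathcal S(t,\zeta)d\zeta,\qquad\Phi(t,x)=\frac1{2\pi i}\oint V(\zeta,x)\mathcal S(t,\zeta)d\zeta,
\end{equation}
where the contour encloses all the singularities. These functions are real, because the construction commutes with complex conjugation of $\zeta$. Their Laplace transforms are $U(\lambda^2,x)$ and $V(\lambda^2,x)$. By \eqref{target},
\[
u_{tt}+\cA u+\Phi*u=0,\qquad(u,u_t)|_{t=0}=(0,f).
\]

For $s_{j+1}\le s\le s_j$ we integrate over the curve $\dist(\zeta,I_{j+1})=2$. On it $|\Re\sqrt\zeta|\le k_J+2$, so $|\partial_t^m\mathcal S|\le C_T(Ck_j)^m$ for $|t|\le T$. In this region $U$ and $V$, with each of their $x$-derivatives, are $O(\exp(-k_j^\gamma))$ for every $\gamma<1$. For $U$ this follows from $A_j\le e^{-m_{j-1}}$. Hence $u$, $f$ and $\Phi$ vanish to infinite order at $\partial S$, and they extend smoothly by zero. This proves (iii). Finally, (ii) follows from
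\[
\sup_{k\geq1}\,(Ck)^{m+2}\exp(-k^\gamma)\le C_\gamma^{m+1}(m!)^{1/\gamma}.\qedhere
\]
\end{proof}

\begin{remark}
The sign conditions imposed in \cite{AP18}, namely $a,b\ge0$ and $(-1)^j\partial_t^j\Phi\ge0$ for $j\le2$, do not restore uniqueness. Fix $T$, and substitute $\zeta=(\lambda+M)^2+M^{3/2}/(\lambda+1)$ in \eqref{target}. The same $f$ is then invisible for a medium which on $S$ has $a=2M$, $b=M^2$ and kernel $M^{3/2}e^{-t}+\Phi_M$. Here $\Phi_M$ is given by \eqref{invert} with $\mathcal S$ replaced by the solution of
\[
\mathcal S_M=e^{-Mt}\mathcal S-M^{3/2}(e^{-Mt}\mathcal S)*e^{-t}*\mathcal S_M .
\]
On the contours, $e^{-Mt}\mathcal S$ is $O(M^{-2})$ in $L^1(0,\infty)$ and $O(M+|\zeta|)$ in $C^2[0,T]$. By Gronwall's inequality, $\Phi_M=O(M)$ in $C^2[0,T]$. For large $M$ the kernel is therefore positive, decreasing and convex on $[0,T]$. Outside $S$, where the wave vanishes, we multiply $2M$, $M^2$ and $M^{3/2}e^{-t}$ by a nonnegative cutoff supported in $\Omega$.
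\end{remark}

\section*{Appendix}

\subsection*{Well-posedness of the direct problem}

Consider $Pu=F$ in $\RR^n$, or in a smooth domain with zero Dirichlet condition. Let the initial data lie in $H_0^1\times L^2$, and let $F\in L^1((0,T);L^2)$. Duhamel's formula for $\partial_t^2+\cA$ turns this into a fixed point problem in $C([0,T];H_0^1)\cap C^1([0,T];L^2)$. For every $t\le T$,
\[
\int_0^t\|au_t+\kappa*u_t\|\,ds\le\big(\|a\|_\infty+\|\kappa\|_{L^1L^\infty}\big)\int_0^t\|u_t\|\,ds .
\]
So the Picard iteration converges, and Gronwall's inequality gives uniqueness and the energy bound. The lower order terms are local in $x$ and causal in $t$. Each iterate for \eqref{IVP} is therefore supported in $\{\dist(x,\supp f)\le t\}$, and so is the limit. After the change $t\mapsto T-t$, the same argument applies to the backward problems of Section 5.

\renewcommand{\refname}{\centerline{\large\sc References}}
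\end{document}
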